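# Classification of Eigenforms on Finitely Ramified Fractals

Claude

*Autonomous unpublished manuscript*

**Abstract.** *We determine the set of all eigenforms with given weights on a finitely ramified fractal, for every exponent $1<p<\infty$. If this set is nonempty, it is parametrized by $]0,+\infty[^d$, where $d$ is smaller than the number of vertices. We give a necessary and sufficient condition for existence and a formula for $d$, neither of which requires knowing an eigenform. In particular, Sabot's strict inequalities are necessary as well as sufficient for the existence of a unique eigenform, and the case of equality is settled.*

MSC: 31C25, 31C45, 28A80. Key words: Dirichlet forms, $p$-energies, fractals, eigenforms.

## 1. Introduction

Let $K=\bigcup_{i=1}^k\psi_i(K)$ be a self-similar set, and let $r_1,\dots,r_k$ be positive weights. An energy $\mathcal E$, homogeneous of degree $p$, is self-similar if

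$$\mathcal E(v)=\sum_{i=1}^k r_i\,\mathcal E(v\circ\psi_i).$$

When $K$ is finitely ramified, such energies are built from *eigenforms*. These are the eigenvectors of a nonlinear renormalization operator $\Lambda_r$, which acts on energies on a finite set $V^{(0)}$ of $N$ vertices. See [7] for Dirichlet forms ($p=2$) and [2], [5] for general $p$. The basic questions are whether eigenforms exist and how many there are. Infinitely ramified fractals require different methods, see [1], [16].

For $p=2$, Metz [9] found that uniqueness fails on the Vicsek set. Sabot [15] attached two numbers, here denoted by $\overline\rho_J$ and $\underline\rho_J$, to certain equivalence relations $J$ on $V^{(0)}$. He proved that the strict inequalities $\overline\rho_J<\underline\rho_J$ imply uniqueness and, under a further hypothesis, existence. That hypothesis was removed by Metz [11], see also [14]. These tests do not decide the case of equality, which includes the Vicsek set.

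Necessary and sufficient conditions for uniqueness are known for $p=2$ once an eigenform is given. One, in terms of the derivative of $\Lambda_r$, is due to Metz [10]. The closest to our work is that of Peirone [13, Theorem 7.4]. He assumes that each vertex is a fixed point of one of the maps and lies in only one cell. He shows that a given eigenform is unique if and only if any two nonempty "stable" sets, defined through that eigenform, intersect.

For general $p$, Cao, Gu and Qiu [2] characterized existence by the nondegeneracy of the orbits of $\Lambda_r$, and extended the existence and nonexistence parts of Sabot's test. Kajino and Shimizu [6] announced a strong comparison principle, and uniqueness under symmetry assumptions. Cao, Jiao and Qiu [3] proved convergence of the renormalized iterates on nested fractals.

We prove two theorems. They hold for every $p\in\,]1,+\infty[$, for all weights and without symmetry, on a class of fractals containing all connected P.C.F. self-similar sets.

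Theorem 4.3 describes all the eigenforms. If one exists, there are functions $u_1,\dots,u_d$ such that $E\mapsto(E(u_1),\dots,E(u_d))$ is a bijection from the set of eigenforms onto $]0,+\infty[^d$. We have $d\le N-1$, and this bound is sharp. The number $d$ counts minimal stable sets (Remark 4.4), so the case $d=1$ gives a criterion of the type of [13].

Theorem 6.1 removes the need for a known eigenform. There is exactly one eigenform, up to multiples, *if and only if* all the inequalities $\overline\rho_J<\underline\rho_J$ hold. In the remaining cases, existence is decided by the same numbers and by the inclusions among the extremal relations, and $d$ is obtained by counting relations. The "if" part of the first assertion is known for $p=2$, and its existence half is known for all $p$. We have not found the converse or the equality case in the literature, even for $p=2$. For order-preserving maps of an orthant, Lins [8] used analogous strict inequalities to characterize nonempty bounded sets of eigenvectors.

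Several tools come from earlier work. The sets on which the ratio of two eigenforms is extremal were used in [15] and [12]. The decomposition of $V^{(0)}\setminus\{P\}$ into components, the associated Perron–Frobenius vectors, and the stationarity argument in Lemma 4.2 come from [13]. Lemma 2.2 is a discrete version of the comparison principles of [6]. The new steps are a nonlinear boundary Harnack principle (Lemma 3.3), a perturbation by a resistor placed in series (Lemma 4.2), and the analysis of the equality case.

## 2. Notation and Preliminary Results

Let $V^{(0)}\subseteq V^{(1)}$ be finite sets, with $N=\#V^{(0)}\ge2$. Let $\psi_1,\dots,\psi_k:V^{(0)}\to V^{(1)}$ be one-to-one maps, and call their images $V_i$ the *$1$-cells*. A *chain* is a finite sequence of sets in which consecutive members intersect. We require that any two points of $V^{(1)}$ be joined by a chain of $1$-cells.

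As usual, $V^{(n+1)}$ is obtained from $V^{(n)}$ by inserting a copy of $V^{(1)}$ into every $n$-cell, different copies sharing no new point. For a word $w=i_1\dots i_n$ we thus have a map $\psi_w$, an $n$-cell $V_w=\psi_w(V^{(0)})$ and a weight $r_w=r_{i_1}\cdots r_{i_n}$. Our only further assumption is

**(S)** *for some $m$, no $m$-cell contains two points of $V^{(0)}$.*

It then holds for all larger $m$. In [13] it holds with $m=1$. It holds on every P.C.F. self-similar set, since the cells shrink to points. A vertex need not be a fixed point, and it may lie in several cells.

Fix $p$ and $r$, and put $X=\mathbb R^{V^{(0)}}$. A *form* is a function $E:X\to[0,+\infty]$ such that $\operatorname{dom}E=\{E<+\infty\}$ is a linear subspace, and $E^{1/p}$ is a seminorm on it vanishing on the constants. It is *irreducible* if its kernel consists of the constants. Let $\widetilde{\mathcal D}$ be the set of finite irreducible forms. Two forms with the same domain and kernel are comparable, that is, each is bounded by a multiple of the other. Put

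$$S(E)(v)=\sum_{i=1}^k r_iE(v\circ\psi_i),\qquad \Lambda E(u)=\inf\{S(E)(v):v\in\mathbb R^{V^{(1)}},\ v=u\text{ on }V^{(0)}\}.$$

The infimum is attained. The operator $\Lambda=\Lambda_r$ maps forms to forms and $\widetilde{\mathcal D}$ into itself. It is increasing, positively homogeneous and superadditive. Its power $\Lambda^n$ is the analogous operator for the $n$-cells and the weights $r_w$.

An *eigenform* is an $E\in\widetilde{\mathcal D}$ with $\Lambda E=\rho E$ for some $\rho>0$. By comparability, all eigenforms have the same eigenvalue. Replacing $r$ by $r/\rho$, we may take it to be $1$. We do not require the Markov property, since it will turn out to be automatic.

For a finite form put $|G|=\sum_PG(\chi_P)$. If $|G_n|$ is bounded, a subsequence of $G_n$ converges locally uniformly. Testing with a minimizer for $G$, we see that for finite forms

$$G_n\to G\ \Longrightarrow\ \Lambda G\ge\limsup\Lambda G_n.\tag{2.1}$$

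Following [2], for a finite set $V$ let $\mathcal Q(V)$ consist of the finite pointwise limits of functionals

$$u\mapsto\min\Big\{\sum_{x,y\in V'}c_{x,y}|v(x)-v(y)|^p: v=u\text{ on }V\Big\},$$

where $V'\supseteq V$ is finite and $c_{x,y}\ge0$. Put $\mathcal Q=\mathcal Q(V^{(0)})$. For $p=2$, $\mathcal Q$ is the set of Dirichlet forms.

These classes are closed convex cones. They are preserved by substitutions $u\mapsto u\circ\phi$, where $\phi$ is a map of finite sets. They are also preserved by minimizing over some of the variables, since by truncation the minimum can be taken over a fixed compact set. In particular $\Lambda\mathcal Q\subseteq\mathcal Q$.

Let $s\ge s'$ be the numbers $p$ and $p/(p-1)$ in decreasing order. Every $E\in\mathcal Q$ satisfies

$$E(u\wedge v)+E(u\vee v)\le E(u)+E(v),\tag{2.2}$$

$$E(u+v)^{s/p}+E(u-v)^{s/p}\le2\big(E(u)^{s'/p}+E(v)^{s'/p}\big)^{s/s'}.$$

Indeed, both inequalities hold for sums of $p$-th powers, the second being Clarkson's inequality [4]. Both pass to partial minima, by taking minimizing extensions of $u$ and $v$, and to limits. The second implies that every $E\in\mathcal Q\cap\widetilde{\mathcal D}$ is of class $C^1$ and strictly convex modulo constants (cf. [6]). We write $E(u;f)=\frac d{dt}E(u+tf)|_{t=0}$.

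**Lemma 2.1.** *Let $E$ be an eigenform with eigenvalue $1$. Every nonempty closed convex $\Lambda$-invariant subset of $\{G\in\mathcal Q:cE\le G\le c'E\}$, where $0<c\le c'$, contains an eigenform. In particular, there is an eigenform in $\mathcal Q$.*

*Proof.* Such a set is compact, and $\Lambda$ is continuous on it, being increasing and homogeneous. Apply Schauder's theorem. For the last assertion take the whole set, with $c$ small and $c'$ large. ∎

*Until the end of Section 4, $E$ is an eigenform in $\mathcal Q$ with eigenvalue $1$.*

Each $u\in X$ has a unique extension $h_u$ to $V^{(n)}$ minimizing $\sum_{|w|=n}r_wE(v\circ\psi_w)$, and these extensions are compatible as $n$ varies. Put $T_wu=h_u\circ\psi_w$. The maps $T_w$ are continuous, $T_{ww'}=T_{w'}\circ T_w$, and $T_w(tu+c)=tT_wu+c$ for real $t,c$. For every $f$ on $V^{(n)}$ we have

$$E(u)=\sum_{|w|=n}r_wE(T_wu),\qquad E(u;f|_{V^{(0)}})=\sum_{|w|=n}r_wE(T_wu;f\circ\psi_w).\tag{2.3}$$

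The second formula holds because $\sum_w r_wE((h_u+tf)\circ\psi_w)-E(u+tf|_{V^{(0)}})$ is nonnegative and vanishes at $t=0$.

**Lemma 2.2.** *Let $u\le v$.*

*i) We have $h_u\le h_v$. If $u(P)=v(P)$, then $E(u;\chi_P)\ge E(v;\chi_P)$.*

*ii) Suppose the cell $V_w$ contains no point of $V^{(0)}$ at which $u=v$. If $h_u=h_v$ at one point of $V_w$, then $h_u=h_v$ on $V_w$.*

*Proof.* i) By (2.2), $h_u\wedge h_v$ is a minimizing extension of $u$, so it equals $h_u$. For the second assertion apply (2.2) to $u+t\chi_P$ and $v$, and let $t\downarrow0$.

ii) Put $u'=T_wu$, $v'=T_wv$ and $Z=\{u'=v'\}\ne\emptyset$. If $Q\in Z$, then $x=\psi_w(Q)\notin V^{(0)}$. Apply (2.3) with $n=|w|$ and $f=\chi_x$, both to $u$ and to $v$. The two sums vanish, and by i) they are ordered term by term. Hence $E(u';\chi_Q)=E(v';\chi_Q)$.

Suppose $Z\ne V^{(0)}$. For small $\delta>0$, the function $u''=u'+\delta(1-\chi_Z)$ lies between $u'$ and $v'$. So i) gives $E(u'';\chi_Z)=E(u';\chi_Z)$. This contradicts strict convexity in the direction $\chi_Z$. ∎

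We call $A\subseteq X$ *invariant* if it is closed, contains a nonconstant function, and is mapped into itself by all the $T_i$ and all the maps $u\mapsto tu+c$. By compactness and Zorn's lemma, every invariant set contains a minimal one. Two different minimal invariant sets have only the constants in common.

## 3. Components of $V^{(0)}\setminus\{P\}$ and Fluxes

Let $P\in V^{(0)}$. Two points of $V^{(0)}\setminus\{P\}$ are equivalent if, for some $n$, they are joined by a chain of $n$-cells not containing $P$. Such a chain then exists at all higher levels, and by (S) this is an equivalence relation. Its classes are the *$P$-components*.

A *port* is a pair $\tau=(P,C)$, where $C$ is a $P$-component. The *flux* of $u$ through $\tau$ is

$$\ell_\tau(u)=E(u;\chi_C).$$

A set *charges* $\tau$ if $\ell_\tau$ does not vanish identically on it.

In this section we assume that (S) holds with $m=1$. In general one reads $m$-cells for $1$-cells throughout. This is harmless, since $E$ is a fixed point of $\Lambda^m$ and invariant sets are preserved by all the $T_w$.

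Given $P$, call a $1$-cell *far* if it does not contain $P$. The *pieces* at $P$ are the far cells, together with the sets $\psi_i(C')$, where $(P',C')$ is a port and $\psi_i(P')=P$. They cover $V^{(1)}\setminus\{P\}$. Two points of a piece $\psi_i(C')$ are joined by a chain of cells of some level that contain no point of $V^{(0)}$. To see this, apply $\psi_i$ to a chain avoiding $P'$, and use $V_i\cap V^{(0)}=\{P\}$.

For $\tau=(P,C)$, let $W_\tau$ be the set of points joined to $C$ by a chain of pieces. By the preceding observation, $W_\tau\cap V^{(0)}=C$, and different ports at $P$ give disjoint sets $W_\tau$.

If $D$ is a union of $P$-components, put $D^c=V^{(0)}\setminus(D\cup\{P\})$ and $g_Du=(u-u(P))\chi_D$.

**Lemma 3.1.** *Let $P\in V^{(0)}$ and $u\in X$.*

*i) If $u$ is nonconstant, then $h_u$ is nonconstant on some far cell.*

*ii) $E(u)=E(g_Du)+E(g_{D^c}u)$ for every union $D$ of $P$-components.*

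*iii) For every port $\tau=(P,C)$ we have $h_{g_Cu}=(h_u-u(P))\chi_{W_\tau}$ on $V^{(1)}$.*

*Proof.* i) Every $1$-cell containing a vertex $Q\ne P$ is far. If the assertion failed, (2.3) would give $E(u;\chi_Q)=0$ for all $Q\ne P$. Then $pE(u)=E(u;u-u(P))=0$.

ii) and iii) Let $\lambda$ and $\mu$ be the maxima of

$$\frac{E(g_Du)+E(g_{D^c}u)}{E(u)}$$

and of its reciprocal, over all $P$, all $D$ and all nonconstant $u$. Taking $D=\emptyset$ shows $\lambda,\mu\ge1$.

Given $P$ and $D$, let $W$ be the union of the sets $W_{(P,C)}$ with $C\subseteq D$, and let $W^c=V^{(1)}\setminus(W\cup\{P\})$. Each piece lies in $W$ or in $W^c$. Write $S=S(E)=S'+S''$, where $S'$ is the contribution of the far cells. For $v$ on $V^{(1)}$ with $v(P)=0$ we have

$$S'(v\chi_W)+S'(v\chi_{W^c})=S'(v),\qquad \mu^{-1}S''(v)\le S''(v\chi_W)+S''(v\chi_{W^c})\le\lambda S''(v).$$

Choose $P,D,u$ attaining $\lambda$, with $u(P)=0$, and put $v=h_u$. Then

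$$\lambda S(v)\le S(v\chi_W)+S(v\chi_{W^c})\le S'(v)+\lambda S''(v).$$

Since $S'(v)>0$ by i), we get $\lambda=1$. Therefore multiplying by $\chi_W$ or by $\chi_{W^c}$ never increases $S$ on functions vanishing at $P$.

Now choose $P,D,u$ attaining $\mu$, with $u(P)=0$. Let $v_1,v_2$ be the minimizing extensions of $g_Du$ and $g_{D^c}u$. By uniqueness of minimizers, $v_1=v_1\chi_W$ and $v_2=v_2\chi_{W^c}$. Hence

$$\mu\big(S(v_1)+S(v_2)\big)=E(u)\le S(v_1+v_2)\le S'(v_1)+S'(v_2)+\mu\big(S''(v_1)+S''(v_2)\big).$$

By i), $\mu=1$. This proves ii). It also gives $S(v)=S(v\chi_W)+S(v\chi_{W^c})$ whenever $v(P)=0$. So the minimum problems on $W$ and on $W^c$ are independent, and iii) follows. ∎

Identify $\mathbb R^C$ with the functions vanishing off $C$. Lemma 3.1 ii) gives

$$\ell_\tau(u)=\ell_\tau(g_Cu)=-E(g_Cu;\chi_P).$$

Thus $\ell_\tau$ is increasing on $\mathbb R^C$, by Lemma 2.2 i). It is odd and homogeneous of degree $p-1$, and $\ell_\tau(\chi_C)=pE(\chi_C)>0$. In particular, it is positive on functions that are strictly positive on $C$.

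A *step* from $\tau=(P,C)$ to $\tau'=(P',C')$ is a pair $e=(i,\tau')$ with $\psi_i(P')=P$ and $\psi_i(C')\subseteq W_\tau$. There is at least one step from every port: follow a chain of $1$-cells from $C$ up to its first cell containing $P$.

Define $T_e:\mathbb R^C\to\mathbb R^{C'}$ by $T_e=g_{C'}\circ T_i$. By Lemma 3.1 iii), and by (2.3) with $f=\chi_{W_\tau}$,

$$g_{C'}T_iu=T_e(g_Cu)\quad(u\in X),\qquad \ell_\tau(a)=\sum_{e=(i,\tau')}r_i\,\ell_{\tau'}(T_ea)\quad(a\in\mathbb R^C),\tag{3.1}$$

the sum being over the steps from $\tau$. For a path $\gamma$ of consecutive steps, let $T_\gamma$ be the composite map. A port $\tau$ is *recurrent* if every path from $\tau$ can be continued so as to return to $\tau$. From every port some recurrent port can be reached.

**Lemma 3.2.** *Let $e$ be a step from $(P,C)$ to $(P',C')$, and let $a\le b$ in $\mathbb R^C$. Then either $T_ea=T_eb$, or $T_ea<T_eb$ at every point of $C'$. If $b>0$ on $C$, then $T_eb>0$ on $C'$.*

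*Proof.* By Lemma 2.2, $h_a\le h_b$, and equality at one point of a piece $\psi_i(C')$ propagates to the whole piece. This proves the first assertion.

For the second take $a=0$. A far cell in $W_\tau$ meets $V^{(0)}$ only in $C$, where $b>0$, so equality propagates through these cells as well. A zero of $h_b$ in $W_\tau$ would therefore produce a zero of $b$ in $C$. ∎

**Lemma 3.3.** *Let $e_1,e_2,\dots$ be an infinite path from $(P,C)$, and let $a,b\in\mathbb R^C$ with $b>0$ on $C$. Put $a_n=T_{e_n}\cdots T_{e_1}a$ and $b_n=T_{e_n}\cdots T_{e_1}b$. Then $m_n=\min a_n/b_n$ increases, $M_n=\max a_n/b_n$ decreases, and the two sequences have the same limit.*

*Proof.* Monotonicity holds because the $T_e$ are increasing and homogeneous. Let $m_\infty\le M_\infty$ be the limits.

There are finitely many steps, so Lemma 3.2 gives $\kappa>0$ with $\min b_{n+1}\ge\kappa\min b_n$ for all $n$. Hence $\|b_{n+1}\|\ge\frac\kappa2\|b_n\|$ for infinitely many $n$, in the maximum norm. Along a subsequence of such $n$, the step $e_{n+1}=e$ and its initial port are fixed, and

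$$a_n/\|b_n\|\to a_*,\qquad b_n/\|b_n\|\to b_*.$$

Then $m_\infty b_*\le a_*\le M_\infty b_*$ and $T_eb_*\ne0$.

Since $a_{n+1}=M_{n+1}b_{n+1}$ at some point, $T_ea_*=M_\infty T_eb_*$ at some point. By Lemma 3.2 this holds everywhere. In the same way $T_ea_*=m_\infty T_eb_*$. Thus $m_\infty=M_\infty$. ∎

**Proposition 3.4.** *Every invariant set charges a recurrent port. For each recurrent port $\tau$ there is a nonconstant function $z_\tau$ that belongs to every invariant set charging $\tau$.*

*Proof.* Let $A$ be invariant. For nonconstant $u\in A$ there is $P$ with $E(u;\chi_P)\ne0$. Since $E(u;\chi_P)=-\sum_C\ell_{(P,C)}(u)$, the set $A$ charges some port.

Let $\tau=(P,C)$ be any port and let $u\in A$ satisfy $\ell_\tau(u)\ne0$. Put $a=g_Cu$ and $b=\chi_C$. We claim that, for some path $\gamma$ from $\tau$, the function $T_\gamma a$ is strictly positive or strictly negative on its component.

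Otherwise $m_n\le0\le M_n$ along every path. Fix $\varepsilon>0$. By Lemma 3.3 and König's lemma, there is $n$ such that $|T_\gamma a|\le\varepsilon T_\gamma b$ for all paths $\gamma$ of length $n$ from $\tau$. Iterating (3.1), we get $|\ell_\tau(a)|\le\varepsilon^{p-1}\ell_\tau(b)$. As $\varepsilon$ is arbitrary, this is a contradiction, and the claim is proved.

By (3.1) and Lemma 3.2, for every port $(P',C')$ reachable from the end of $\gamma$, the set $A$ contains a function $u'$ with $g_{C'}u'>0$ on $C'$. In particular $A$ charges a recurrent port. If $\tau$ itself is recurrent, then $A$ contains a function $u'$ with $g_Cu'>0$ on $C$.

Now let $\tau$ be recurrent. Fix a nonempty closed path $\sigma$ at $\tau$, and let $w$ be the corresponding word. By Lemma 3.3, $T_\sigma^{n+1}b/T_\sigma^nb$ tends to a constant $l>0$. So any limit point $\bar u_\tau$ of $T_\sigma^nb/\|T_\sigma^nb\|$ satisfies $T_\sigma\bar u_\tau=l\bar u_\tau$, and it is strictly positive on $C$ by Lemma 3.2.

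By Lemma 3.1 i), there is a far cell $V_i$ such that

$$z_\tau:=T_i\bar u_\tau$$

is nonconstant. By Lemma 3.1 iii), $V_i\subseteq W_\tau$. This definition does not involve $A$.

For $u'$ as above, Lemma 3.3 with $b=\bar u_\tau$ gives $l^{-n}T_\sigma^n(g_Cu')\to c\bar u_\tau$ with $c>0$. By (3.1) and Lemma 3.1 iii), $T_iT_w^nu'$ and $T_iT_\sigma^n(g_Cu')$ differ by a constant. Since $A$ is invariant, $cz_\tau\in A$. ∎

## 4. The Set of the Eigenforms

By Proposition 3.4 there are finitely many minimal invariant sets $A_1,\dots,A_d$. Each of them charges a recurrent port, and no recurrent port is charged by two of them. Below, ratios of forms are taken over nonconstant functions.

**Lemma 4.1.** *i) Let $A$ be invariant, let $G$ be a finite form with $\Lambda G\ge G$, and let $\lambda=\max_AG/E$. Then $\{u\in A:G(u)=\lambda E(u)\}$ is invariant. For $u$ in this set, $h_u$ is a minimizing extension for $S(G)$.*

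*ii) Let $F$ be an irreducible form with $\Lambda F\le F$, finite at some nonconstant function, and let $\lambda=\min F/E$. Then $\{F=\lambda E\}$ is invariant.*

*Proof.* For $u$ in the first set,

$$\lambda E(u)\le\Lambda G(u)\le S(G)(h_u)\le\lambda S(E)(h_u)=\lambda E(u).$$

So equality holds throughout, and in each cell.

For $u$ in the second set, let $v$ be a minimizing extension for $S(F)$. Then

$$\lambda E(u)\ge S(F)(v)\ge\lambda S(E)(v)\ge\lambda E(u).$$

As $\lambda>0$, we get $v=h_u$, and equality holds in each cell. ∎

**Lemma 4.2.** *Given $\alpha\in\{1,\dots,d\}$ and $\varepsilon\in\,]0,1[$, there are $\theta<1$ and an eigenform in the set*

$$\mathcal K=\{G\in\mathcal Q:(1-\varepsilon)E\le G\le E,\ \ G=E\text{ on }A_\beta\text{ for }\beta\ne\alpha,\ \ G\le\theta E\text{ on }A_\alpha\}.$$

*Proof.* We first show that, for a finite form $G\le E$ and an invariant set $A$,

$$G=E\text{ on }A\ \Longrightarrow\ \Lambda G=E\text{ on }A.\tag{4.1}$$

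Let $u\in A$. The convex function $S(G)$ lies below the differentiable function $S(E)$ and touches it at $h_u$. So every subgradient of $S(G)$ at $h_u$ equals the gradient of $S(E)$. Hence $h_u$ is a minimizing extension for $S(G)$, and (4.1) follows.

Also, if $G\le\theta E$ on $A_\alpha$, then $\Lambda G(u)\le S(G)(h_u)\le\theta E(u)$ on $A_\alpha$. Thus $\mathcal K$ is closed, convex and $\Lambda$-invariant. By Lemma 2.1, it suffices to show that it is nonempty for some $\theta<1$.

Let $\tau=(P,C)$ be a recurrent port charged by $A_\alpha$. For $\kappa>0$ put

$$F(u)=\min_{t\in\mathbb R}\big\{E(u-t\chi_C)+\kappa|t|^p\big\}.$$

This amounts to inserting a resistor between $P$ and $C$. More precisely, add a point $P^*$ with value $u(P^*)=u(P)+t$. By Lemma 3.1 ii), the expression in braces equals

$$E\big((u-u(P^*))\chi_C\big)+E(g_{C^c}u)+\kappa|u(P^*)-u(P)|^p.$$

This belongs to $\mathcal Q(V^{(0)}\cup\{P^*\})$, as the first two terms come from $E$ by substitutions. Therefore $F\in\mathcal Q$.

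Clearly $F\le E$, and $F(u)=E(u)$ if and only if $\ell_\tau(u)=0$. In particular $F=E$ on $A_\beta$ for $\beta\ne\alpha$. By the triangle inequality,

$$E^{1/p}\le\big(1+(E(\chi_C)/\kappa)^{1/p}\big)F^{1/p}.$$

So $F\ge(1-\varepsilon)E$ for large $\kappa$.

Put $\bar F=\sum_{n\ge0}2^{-n-1}\Lambda^nF$. By (4.1), it satisfies all the conditions defining $\mathcal K$, except possibly the last. Suppose $\bar F(u)=E(u)$. Then for all $n$

$$E(u)=\Lambda^nF(u)\le\sum_{|w|=n}r_wF(T_wu)\le E(u),$$

so $\ell_\tau(T_wu)=0$ for all words $w$. The functions in $A_\alpha$ with this last property form a proper closed subset, preserved by the $T_i$ and by the maps $u\mapsto tu+c$. By minimality they are constant. Hence $\theta:=\max_{A_\alpha}\bar F/E<1$. ∎

**Theorem 4.3.** *Suppose an eigenform exists, and choose nonconstant functions $u_\alpha\in A_\alpha$, $\alpha=1,\dots,d$. Then:*

*i) The map $t(E')=(E'(u_1),\dots,E'(u_d))$ is a bijection from the set of all eigenforms onto $]0,+\infty[^d$.*

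*ii) For any two eigenforms,*

$$\max\frac{E'}{E''}=\max_\alpha\frac{E'(u_\alpha)}{E''(u_\alpha)}.$$

*iii) Every eigenform belongs to $\mathcal Q$. In particular, for $p=2$ it is a Dirichlet form.*

*iv) $1\le d\le N-1$.*

*Proof.* Let $E'$ be any eigenform. By Lemma 4.1 i) and minimality, $E'/E$ is constant on each $A_\alpha$. By Lemma 4.1 again, the sets where $E'/E$ attains its maximum and its minimum are invariant, so each contains some $A_\alpha$. Hence

$$\max\frac{E'}E=\max_\alpha\frac{E'(u_\alpha)}{E(u_\alpha)},\qquad\min\frac{E'}E=\min_\alpha\frac{E'(u_\alpha)}{E(u_\alpha)}.\tag{4.2}$$

If $E'\in\mathcal Q$, Lemma 4.1 i) also shows that the maps $T_i$ of $E$ and of $E'$ agree on each $A_\alpha$. So $A_\alpha$ is a minimal invariant set for $E'$. Exchanging the roles, we see that all eigenforms in $\mathcal Q$ have the same minimal invariant sets. Thus any of them can serve as $E$ in (4.2) and in Lemma 4.2.

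Let $\mathcal T$ be the image under $t$ of the eigenforms in $\mathcal Q$. It is a cone, and by (4.2) and compactness it is closed in $]0,+\infty[^d$. By Lemma 4.2, from any point of $\mathcal T$ we can lower any one coordinate by an arbitrarily small positive amount, keep the others fixed, and remain in $\mathcal T$.

It follows that a coordinate can be lowered to any prescribed value $c>0$. Indeed, the least attainable value in $[c,+\infty[$ exists by closedness, and it cannot exceed $c$. Since $\mathcal T$ is a nonempty cone, $\mathcal T=\,]0,+\infty[^d$.

Given any eigenform $E'$, we can now choose an eigenform $E\in\mathcal Q$ with $t(E)=t(E')$. Then (4.2) gives $E'=E$. This proves i), ii) and iii).

Finally, suppose some $u_\alpha$ were a linear combination of the others modulo constants. The triangle inequality would bound $E'(u_\alpha)$ in terms of the other coordinates of $t(E')$, contrary to i). So the $u_\alpha$ are independent modulo constants, and iv) follows. ∎

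**Remark 4.4.** Call a set $B$ of recurrent ports *stable* if $\ell_{\tau'}(T_wz_\tau)=0$ for all $\tau\in B$, all recurrent $\tau'\notin B$ and all words $w$. Then *$d$ is the number of minimal nonempty stable sets.*

Indeed, let $B_\alpha$ be the set of recurrent ports charged by $A_\alpha$. For $\tau\in B_\alpha$, the invariant set generated by $z_\tau$ is $A_\alpha$, so $B_\alpha$ is stable and minimal. For any recurrent $\tau$, the invariant set generated by $z_\tau$ contains some $A_\alpha$. So every nonempty stable set contains some $B_\alpha$.

In particular, uniqueness holds if and only if any two nonempty stable sets intersect, as in [13, Theorem 7.4]. For $p=2$ the maps $T_i$ and $\ell_\tau$ are linear, and words of length less than $N$ suffice.

**Remark 4.5.** The bound $d\le N-1$ is attained. Take $k=N$, $r_i=1$, $\psi_j(P_j)=P_j$, and $\psi_j(P_N)=\psi_N(P_j)$ for $j<N$, with no other identifications. All the forms $\sum_{j<N}c_j|u(P_j)-u(P_N)|^p$ with $c_j>0$ are eigenforms.

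Suppose instead that each vertex $P_j$ is fixed by $\psi_j$ and lies in no other $1$-cell, and that there is only one $P_j$-component. This is the case under condition (A) of [13]. Then there are $N$ ports, all recurrent. The fluxes of a nonconstant function have sum zero and do not all vanish, so each $A_\alpha$ charges at least two ports. Hence $d\le N/2$.

## 5. Preserved Relations

We no longer assume that an eigenform exists. Order the equivalence relations on $V^{(0)}$ by inclusion, with least element $\mathbf 0$ and greatest element $\mathbf 1$. Let $X_J$ be the space of functions that are constant on the classes of $J$. The $X_J$ are exactly the subspaces of $X$ that contain the constants and are closed under $\wedge$ and $\vee$. By (2.2), the kernel of every form in $\mathcal Q$ is such a space.

Define the relation $\Lambda J$ by

$$X_{\Lambda J}=\{v|_{V^{(0)}}:v\in\mathbb R^{V^{(1)}},\ v\circ\psi_i\in X_J\text{ for all }i\}.$$

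It is increasing in $J$. If $X_J$ is the kernel, or the domain, of a form $G$, then $X_{\Lambda J}$ is the kernel, or the domain, of $\Lambda G$. As in [15], $J$ is *preserved* if $\Lambda J=J$. Both $\mathbf 0$ and $\mathbf 1$ are preserved. Let $\mathcal J$ be the set of the other preserved relations.

For preserved $J$ we define Sabot's numbers as growth rates. If $J\ne\mathbf 0$, take a finite form $G$ with kernel $X_J$. If $J\ne\mathbf 1$, take an irreducible form $F$ with domain $X_J$. Put

$$\overline\rho_J=\lim_n\Big(\max_{u\notin X_J}\frac{\Lambda^nG(u)}{G(u)}\Big)^{1/n},\qquad\underline\rho_J=\lim_n\Big(\min_{u\in X_J\setminus X_{\mathbf 1}}\frac{\Lambda^nF(u)}{F(u)}\Big)^{1/n}.$$

The limits exist by submultiplicativity and supermultiplicativity, respectively. By comparability they are positive, finite, and independent of $G$ and $F$. The first corresponds to cutting all connections between different classes, the second to short-circuiting each class. Comparability also gives, for a finite form $G$,

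$$G\ne0,\quad G=0\text{ on }X_J,\quad\Lambda G\ge\lambda G\ \Longrightarrow\ \overline\rho_J\ge\lambda.\tag{5.1}$$

For a finite form $H$, let $H^J$ be equal to $H$ on $X_J$ and to $+\infty$ elsewhere. If $J$ is preserved and $\Lambda H\ge H$, then $\Lambda H^J\ge H^J$.

**Lemma 5.1.** *Let $J\ne\mathbf 0$ be preserved. There are a preserved $J'$ with $\mathbf 0\ne J'\subseteq J$, and $G\in\mathcal Q$ with kernel $X_{J'}$, such that $\Lambda G\ge\overline\rho_JG$.*

*Proof.* We use the resolvent argument of Perron–Frobenius theory. Let $G_0(u)=\sum_{PJQ}|u(P)-u(Q)|^p$ and $\rho=\overline\rho_J$. By submultiplicativity, $\max\Lambda^nG_0/G_0\ge\rho^n$. Hence $|\Lambda^nG_0|\ge c\rho^n$ for some $c>0$.

For $\lambda>\rho$ put $G_\lambda=\sum_{n\ge0}\lambda^{-n}\Lambda^nG_0\in\mathcal Q$. Then $|G_\lambda|\to+\infty$ as $\lambda\downarrow\rho$, and superadditivity gives

$$\Lambda G_\lambda\ge\lambda(G_\lambda-G_0).$$

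A limit point $G$ of $G_\lambda/|G_\lambda|$ is nonzero, vanishes on $X_J$, and satisfies $\Lambda G\ge\rho G$ by (2.1). The kernels of $\Lambda^nG$ decrease and contain $X_J$, so they stabilize. Replace $G$ by $\Lambda^nG$ with $n$ large. ∎

**Lemma 5.2.** *Let $J\in\mathcal J$ satisfy $\underline\rho_J>1$, and let $G$ be a finite form with kernel $X_J$ and $\Lambda G\ge G$. Then there is $H\in\widetilde{\mathcal D}$ with $\Lambda H\ge H$.*

*Proof.* Take $1<\lambda<\underline\rho_J$, an irreducible form $F_0$ with domain $X_J$, and $q\ge1$ with $\Lambda^qF_0\ge\lambda^qF_0$. Then $F=\max_{0\le j<q}\lambda^{-j}\Lambda^jF_0$ satisfies $\Lambda F\ge\lambda F$.

Let $\pi$ be a linear projection of $X$ onto $X_J$. The form $\widetilde F=F\circ\pi+G$ belongs to $\widetilde{\mathcal D}$ and agrees with $F$ on $X_J$. Put

$$H_n=\max\{nG,\widetilde F\}.$$

Since $\Lambda H_n\ge nG$, it suffices to show that $\Lambda H_n\ge\widetilde F$ for some $n$.

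If not, there are functions $v_n$ on $V^{(1)}$ with $\widetilde F(v_n|_{V^{(0)}})=1$ and $S(H_n)(v_n)<1$. They are bounded modulo constants. A limit point $v$ satisfies $S(G)(v)=0$ and $S(\widetilde F)(v)\le1$. So all the $v\circ\psi_i$ lie in $X_J$, and so does $u=v|_{V^{(0)}}$. Hence $\Lambda F(u)\le1=F(u)$, a contradiction. ∎

**Lemma 5.3.** *Let $J\ne\mathbf 1$ be preserved, and let $H$ be an irreducible form with domain $X_J$ and $\Lambda H\ge H$. Then $H_\infty=\lim\Lambda^nH$ is an irreducible form with $\Lambda H_\infty=H_\infty$. Its domain is $X_{J'}$ for a preserved $J'\supseteq J$. Moreover:*

*i) If $J'\ne\mathbf 1$, then $\underline\rho_{J'}=1$. If $J'=\mathbf 1$, then $\underline\rho_J>1$.*

*ii) If $J=\mathbf 0$ and $J'\ne\mathbf 0$, then $\overline\rho_{J'}\ge1$.*

*Proof.* The forms $H_n=\Lambda^nH$ increase, so $H_\infty$ is an irreducible form and $\Lambda H_\infty\ge H_\infty$.

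Suppose $H_\infty(u)<+\infty$. Minimizing extensions $v_n$ of $u$ for $S(H_n)$ satisfy $S(H_j)(v_n)\le H_\infty(u)$ for $j\le n$. So they are bounded. By lower semicontinuity, a limit point $v$ satisfies $S(H_j)(v)\le H_\infty(u)$ for all $j$. Hence $\Lambda H_\infty=H_\infty$.

Let $F_0(u)=\sum_{P,Q}|u(P)-u(Q)|^p$. The forms $\Lambda^nF_0^J$ satisfy (2.2), and they are comparable with $H_n$ uniformly in $n$. So the domain of $H_\infty$ is closed under $\wedge$ and $\vee$, and has the form $X_{J'}$. The relation $J'$ is preserved because $\Lambda H_\infty=H_\infty$.

i) If $J'\ne\mathbf 1$, use $H_\infty$ in the definition of $\underline\rho_{J'}$. If $J'=\mathbf 1$, then $H_n/H$ increases to $+\infty$ on the nonconstant functions of $X_J$. By compactness $H_n\ge2H$ for some $n$, so $\underline\rho_J>1$.

ii) In this case $|H_n|\to+\infty$. A limit point $G$ of $H_n/|H_n|$ is nonzero and vanishes on $X_{J'}$. By (2.1), $\Lambda G\ge G$. Apply (5.1). ∎

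**Lemma 5.4.** *Suppose there is an eigenform with eigenvalue $1$. For preserved $J$ put $I(J)=\{\alpha:A_\alpha\not\subseteq X_J\}$, which is increasing in $J$.*

*i) If $J\ne\mathbf 0$, then $\overline\rho_J\le1$, and equality implies $I(J)\ne\emptyset$.*

*ii) If $J\ne\mathbf 1$, then $\underline\rho_J\ge1$, with equality if and only if $I(J)\ne\{1,\dots,d\}$.*

*iii) For each $\alpha$ there is a preserved $J_\alpha\ne\mathbf 0$ with $\overline\rho_{J_\alpha}=1$ and $I(J_\alpha)=\{\alpha\}$.*

*iv) For each $\alpha$ there is a greatest preserved relation $J^\alpha$ with $\alpha\notin I(J^\alpha)$. The relations $J^1,\dots,J^d$ are pairwise incomparable.*

*Proof.* Let $E\in\mathcal Q$ be an eigenform.

i) Take $G$ from Lemma 5.1. Since $G\le cE$, we have $\overline\rho_J^{\,n}G\le cE$ for all $n$. So $\overline\rho_J\le1$. If equality holds, Lemma 4.1 i) shows that $G/E$ attains its positive maximum on some $A_\alpha$. As $G$ vanishes on $X_J$, we get $\alpha\in I(J)$.

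ii) We have $\Lambda E^J\ge E^J$, so $\underline\rho_J\ge1$. If $A_\alpha\subseteq X_J$, then by induction $\Lambda^nE^J=E$ on $A_\alpha$, and $\underline\rho_J=1$.

Conversely, suppose $\underline\rho_J=1$. By Lemma 5.3, the limit of $\Lambda^nE^J$ is a fixed point of $\Lambda$ that is finite at some nonconstant function. By Lemma 4.1 ii), its domain contains some $A_\alpha$. This domain is contained in $X_J$.

iii) By Theorem 4.3 there are eigenforms $E_\varepsilon$ equal to $E$ on $A_\alpha$ and to $\varepsilon E$ on the other $A_\beta$. As $\varepsilon\downarrow0$, they decrease to a form $G\in\mathcal Q$. Monotonicity and (2.1) give $\Lambda G=G$. So the kernel of $G$ is $X_{J_\alpha}$ for a preserved relation $J_\alpha$, which has the required properties.

iv) Let $R$ relate $P$ and $Q$ when $u(P)=u(Q)$ for all $u\in A_\alpha$. Then $\alpha\notin I(J)$ if and only if $J\subseteq R$. The invariance of $A_\alpha$ gives $\Lambda R\subseteq R$. So the relations $\Lambda^nR$ decrease to the greatest preserved relation $J^\alpha$ contained in $R$.

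For $\beta\ne\alpha$, iii) gives $J_\beta\subseteq J^\alpha$ and $J_\beta\not\subseteq J^\beta$. Hence $J^\alpha\not\subseteq J^\beta$. ∎

## 6. The Existence and Uniqueness Criterion

Put

$$\overline\rho=\max_{J\in\mathcal J}\overline\rho_J,\qquad\underline\rho=\min_{J\in\mathcal J}\underline\rho_J,$$

with $\overline\rho=0$ and $\underline\rho=+\infty$ if $\mathcal J$ is empty. Let $\mathcal J_{\min}$ be the set of minimal elements of $\{J\in\mathcal J:\overline\rho_J=\overline\rho\}$. Let $\mathcal J_{\max}$ be the set of maximal elements of $\{J\in\mathcal J:\underline\rho_J=\underline\rho\}$. These data involve only the cut and the short-circuited problems, which have dimension less than $N-1$ modulo kernels.

**Theorem 6.1.** *Assume (S), and let $1<p<\infty$ and $r\in\,]0,+\infty[^k$.*

*i) There is exactly one eigenform, up to a multiplicative constant, if and only if $\overline\rho_J<\underline\rho_J$ for every $J\in\mathcal J$. In particular, this is the case if $\overline\rho<\underline\rho$.*

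*ii) If $\overline\rho>\underline\rho$, there is no eigenform.*

*iii) If $\overline\rho=\underline\rho$, there is an eigenform if and only if both of the following hold:*

*(a) no member of $\mathcal J_{\max}$ contains all the members of $\mathcal J_{\min}$;*

*(b) no member of $\mathcal J_{\min}$ is contained in all the members of $\mathcal J_{\max}$.*

*In that case the eigenvalue is $\overline\rho$, and the number $d$ of Theorem 4.3 equals $\#\mathcal J_{\max}$.*

*Proof.* Rescaling $r$ multiplies all these numbers by the same factor, so we may normalize as convenient.

*Suppose first that an eigenform exists*, with eigenvalue $1$. By Lemma 5.4, $\overline\rho\le1\le\underline\rho$. This proves ii).

If $\overline\rho_J\ge\underline\rho_J$ for some $J\in\mathcal J$, then both numbers equal $1$. So $I(J)$ is a nonempty proper subset of $\{1,\dots,d\}$, and $d\ge2$. Conversely, if $d\ge2$, then $J_1\in\mathcal J$ and $\overline\rho_{J_1}=\underline\rho_{J_1}=1$. Thus, given existence, the strict inequalities in i) are equivalent to $d=1$.

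Now let $\overline\rho=\underline\rho$, so that both equal $1$. By Lemma 5.4 ii) and iv), a relation $J\in\mathcal J$ has $\underline\rho_J=1$ if and only if it is contained in some $J^\alpha$. Such a $J$ exists and the $J^\alpha$ are incomparable, so no $J^\alpha$ equals $\mathbf 0$. None equals $\mathbf 1$, since $A_\alpha\subseteq X_{J^\alpha}$. Therefore

$$\mathcal J_{\max}=\{J^1,\dots,J^d\}.$$

If $J\in\mathcal J_{\min}$, there is $\alpha\in I(J)$, and then $J\not\subseteq J^\alpha$. This proves (b), and also (a) when $d=1$. If $d\ge2$, then for each $\alpha$ the relation $J_\alpha\in\mathcal J$ contains some $J\in\mathcal J_{\min}$. We have $\emptyset\ne I(J)\subseteq\{\alpha\}$, so $J\not\subseteq J^\alpha$. This proves (a).

It remains to prove existence in i) and in iii).

*Existence in i).* Normalize so that $\overline\rho_{\mathbf 1}=1$. Lemma 5.1 gives a preserved $J\ne\mathbf 0$ and a finite form $G$ with kernel $X_J$ and $\Lambda G\ge G$. If $J=\mathbf 1$, put $H=G$. Otherwise $\underline\rho_J>\overline\rho_J\ge1$, and Lemma 5.2 applies. In both cases we have $H\in\widetilde{\mathcal D}$ with $\Lambda H\ge H$.

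Let $X_{J'}$ be the domain of $H_\infty$, as in Lemma 5.3. We cannot have $J'=\mathbf 1$, since $\underline\rho_{\mathbf 0}\le\overline\rho_{\mathbf 1}=1$. We cannot have $J'\in\mathcal J$, since then $\underline\rho_{J'}=1\le\overline\rho_{J'}$. So $J'=\mathbf 0$, and $H_\infty$ is an eigenform.

*Existence in iii).* Normalize so that $\overline\rho=\underline\rho=1$, and assume (a) and (b). For $J\in\mathcal J_{\min}$, Lemma 5.1, (5.1) and the minimality of $J$ give $G_J\in\mathcal Q$ with kernel $X_J$ and $\Lambda G_J\ge G_J$. The sum $G$ of these forms satisfies $\Lambda G\ge G$.

Replace $G$ by $\Lambda^nG$ with $n$ large. Its kernel is then $X_{\widehat J}$, where $\widehat J$ is preserved and contains every member of $\mathcal J_{\min}$. If $\widehat J=\mathbf 1$, put $H=G$. Otherwise, by (a), $\widehat J$ is contained in no member of $\mathcal J_{\max}$. So $\underline\rho_{\widehat J}>1$, and Lemma 5.2 applies. Again we have $H\in\widetilde{\mathcal D}$ with $\Lambda H\ge H$. Let $X_{J'}$ be the domain of $H_\infty$.

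Let $J\in\mathcal J_{\max}$, and apply Lemma 5.3 to $H^J$. The limit of $\Lambda^nH^J$ has domain $X_{J''}$, with $J''\supseteq J$. Since $\underline\rho_J=1$, we have $J''\ne\mathbf 1$ and $\underline\rho_{J''}=1$. By maximality $J''=J$. As $\Lambda^nH\le\Lambda^nH^J$, the form $H_\infty$ is finite on $X_J$. That is, $J'\subseteq J$.

Thus $J'$ is contained in every member of $\mathcal J_{\max}$. If $J'\ne\mathbf 0$, then $J'\in\mathcal J$, and Lemma 5.3 ii) gives $\overline\rho_{J'}=1$. So $J'$ contains a member of $\mathcal J_{\min}$, contrary to (b). Hence $J'=\mathbf 0$, and $H_\infty$ is an eigenform. ∎

**Remark 6.2.** We do not claim closed formulas for $\overline\rho_J$ and $\underline\rho_J$ in general. In simple cases they follow from the series and parallel rules. Put $s_i=r_i^{-1/(p-1)}$.

On the Sierpinski Gasket, $\mathcal J$ consists of the three relations identifying two vertices. For the one identifying $P_1$ and $P_2$,

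$$\overline\rho_J=(s_1+s_2)^{1-p},\qquad\underline\rho_J=\big(s_3+(r_1+r_2)^{-1/(p-1)}\big)^{1-p}.$$

By Remark 4.5, $d=1$ whenever an eigenform exists. So, for every $p$, an eigenform exists if and only if

$$s_1+s_2>s_3+(r_1+r_2)^{-1/(p-1)}$$

and the two analogous inequalities hold. It is then unique. In particular, there is none in the case of equality.

On the Vicsek set, with central cell $V_5$, $\mathcal J$ consists of the two relations $J_{13}$ and $J_{24}$ identifying the ends of a diagonal, and their union $J^*$. One finds

$$\overline\rho_{J_{13}}=\underline\rho_{J_{24}}=(s_1+s_5+s_3)^{1-p},\qquad\overline\rho_{J_{24}}=\underline\rho_{J_{13}}=(s_2+s_5+s_4)^{1-p}.$$

The number $\overline\rho_{J^*}$ is the larger of these two, and $\underline\rho_{J^*}=r_5$ exceeds both. If $s_1+s_3\ne s_2+s_4$, then $\overline\rho>\underline\rho$ and there is no eigenform. If $s_1+s_3=s_2+s_4$, then $\mathcal J_{\min}=\mathcal J_{\max}=\{J_{13},J_{24}\}$. Conditions (a) and (b) hold, and the eigenforms are parametrized by $]0,+\infty[^2$.

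## References

[1] Barlow, M.T., Bass, R.F., Kumagai, T., Teplyaev, A.: Uniqueness of Brownian motion on Sierpinski carpets. J. Eur. Math. Soc. 12, 655–701 (2010).

[2] Cao, S., Gu, Q., Qiu, H.: $p$-energies on p.c.f. self-similar sets. Adv. Math. 405, 108517 (2022).

[3] Cao, S., Jiao, H., Qiu, H.: Stochastic homogenization of $p$-resistance forms on nested fractals. arXiv:2611.13724.

[4] Clarkson, J.A.: Uniformly convex spaces. Trans. Amer. Math. Soc. 40, 396–414 (1936).

[5] Herman, P.E., Peirone, R., Strichartz, R.S.: $p$-energy and $p$-harmonic functions on Sierpinski gasket type fractals. Potential Anal. 20, 125–148 (2004).

[6] Kajino, N., Shimizu, R.: $p$-Energy forms on fractals: recent progress. arXiv:2501.09002.

[7] Kigami, J.: Analysis on Fractals. Cambridge University Press, 2001.

[8] Lins, B.: A unified approach to nonlinear Perron–Frobenius theory. arXiv:2111.01219.

[9] Metz, V.: How many diffusions exist on the Vicsek snowflake? Acta Appl. Math. 32, 227–241 (1993).

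[10] Metz, V.: The cone of diffusions on finitely ramified fractals. Nonlinear Anal. 55, 723–738 (2003).

[11] Metz, V.: The short-cut test. J. Funct. Anal. 220, 118–156 (2005).

[12] Peirone, R.: Convergence and uniqueness problems for Dirichlet forms on fractals. Boll. U.M.I. (8) 3-B, 431–460 (2000).

[13] Peirone, R.: Uniqueness of eigenforms on fractals – II. Math. Nachr. 288 (2015); arXiv:1401.7000.

[14] Peirone, R.: Fixed points of anti-attracting maps and eigenforms on fractals. arXiv:1801.02467.

[15] Sabot, C.: Existence and uniqueness of diffusions on finitely ramified self-similar fractals. Ann. Sci. École Norm. Sup. (4) 30, 605–673 (1997).

[16] Yang, M.: On the uniqueness of $p$-energy on the Sierpiński carpet. arXiv:2610.26720.
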